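# Stability of Solitary Magma Waves of Arbitrary Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The porosity of partially molten rock obeys a degenerate dispersive equation with a permeability exponent $n$ and a bulk viscosity exponent $m$. Stability of its solitary waves has been proved at small amplitude, and on the Hamiltonian line $n+m=0$, where for $n\ne2$ it rests on a numerically checked slope condition. We prove that for $n\ge2$, $0\le m\le1$, every solitary wave is orbitally and asymptotically stable under all small $H^1$ perturbations. This range contains all the physical exponents, and no Hamiltonian structure is known in it. We obtain the same result for $n>1$, $n+m=0$, and prove the slope condition. Solutions starting near any solitary wave are therefore global. No numerical computation is used.

## 1. Introduction

Models of melt migration through a viscously deformable rock [McK, SS] reduce in one dimension to an equation for the porosity,
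$$\partial_t\phi+\partial_x(\phi^n)-\partial_x\big(\phi^n\partial_x(\phi^{-m}\partial_t\phi)\big)=0,\qquad \phi\to1\ \text{ as }|x|\to\infty. \tag{1.1}$$
The physical exponents satisfy $2\le n\le5$, $0\le m\le1$. The most studied cases are McKenzie's equation, $(n,m)=(3,0)$, and the conduit equation, $(2,1)$ [OC]. There is a solitary wave $\phi_c(x-ct)$ for each $c>n$ [NM], and its amplitude increases with $c$.

Simpson, Weinstein and Rosenau [SWR] observed that (1.1) is Hamiltonian on the unphysical line $n+m=0$. There they proved orbital stability, provided the momentum of $\phi_c$ has positive derivative in $c$. They verified this condition analytically for $n=2$ and numerically otherwise.

Simpson and Weinstein [SW] proved asymptotic stability for general exponents when $c$ is close to $n$ and the perturbation is small in both $H^1$ and an exponentially weighted norm. For $n+m=0$, given the slope condition, their result extends to all speeds outside a discrete set. At other speeds it depends on a numerical computation. We know of no later proof that removes these restrictions.

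We treat all speeds and unweighted perturbations in two cases:
$$\textbf{(P)}\quad n\ge2,\ \ 0\le m\le1;\qquad\qquad \textbf{(H)}\quad n>1,\ \ m=-n.$$

The main difficulty is to show that no eigenvalue of the linearized operator crosses the imaginary axis as $c$ grows. We use reversibility to show that a crossing forces the eigenvalue equation, or its adjoint, to have a localized solution with a reflection symmetry. We then exclude each alternative by a quantity that is monotone along one half of the wave.

The quantity used for the adjoint is in the spirit of the dual virial identity of Martel [Ma] and Martel–Merle [MM]. Cuccagna and Maeda [CM] used that identity to exclude imaginary eigenvalues for generalized KdV. Cuccagna, Del Santo and Maeda [CDM] exclude them for generalized BBM using a Fuchsian equation. Those equations are Hamiltonian. The weighted linear theory follows [PW, MW, SW], and the passage to $H^1$ perturbations follows Mizumachi [Mi] and Mizumachi–Tzvetkov [MT].

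Section 2 states the results. Section 3 treats the conservation law and the slope condition, Section 4 the spectrum, and Section 5 the nonlinear problem. The elementary inequalities are proved in Appendix A.

## 2. Background and Main Results

Set $w=\int_1^\phi s^{-m}ds$. Then (1.1) reads $w_t=\mathcal F(w)$, where $P=\mathcal F(w)$ solves
$$\phi^mP+\partial_xq=0,\qquad q=\phi^n(1-P_x). \tag{2.1}$$
The map $\mathcal F$ is smooth from $\{w\in H^1:\inf\phi>0\}$ to $H^1$, and $P_x\in L^\infty$. Let $W_c$ be the even solitary wave in the variable $w$. The linearization in its frame is
$$A_c=c\,\partial_x+D\mathcal F(W_c)\quad\text{on}\quad H^1_\alpha=\{v:e^{\alpha x}v\in H^1\}.$$
We use two known results.

**Theorem 2.1** (Local Existence [SSW]). *If $\phi_0-1\in H^1$ and $\inf\phi_0>0$, there is a unique maximal solution with $\phi-1\in C^1([0,T);H^1)$. If $T<\infty$, then $\|\phi-1\|_{H^1}+\|1/\phi\|_\infty$ is unbounded.*

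**Theorem 2.2** (Small Waves [SW, §3]). *For $n>1$ there is $c_\star>n$ such that, for $n<c\le c_\star$ and all small $\alpha>0$, the only eigenvalue of $A_c$ with nonnegative real part is $0$.*

In [SW] this is stated for perturbations of $\phi$. That operator is conjugate to $A_c$ by multiplication by $\phi_c^m$. Our results are the following.

**Theorem 2.3** (Orbital Stability, Asymptotic Stability and Global Existence). *Assume (P) or (H), and let $n<c_1<c_0$. There are $\delta_0,C>0$ with the following property. If $\delta=\|\phi_0-\phi_{c_0}\|_{H^1}\le\delta_0$, the solution exists for all $t\ge0$, and there are $x_0\in C^1[0,\infty)$ and $c_+>n$ such that*
$$\sup_{t\ge0}\|\phi(t)-\phi_{c_0}(\cdot-x_0(t))\|_{H^1(\mathbb R)}+|c_+-c_0|\le C\delta, \tag{2.2}$$
$$\frac{dx_0}{dt}\to c_+,\qquad \|\phi(t)-\phi_{c_+}(\cdot-x_0(t))\|_{H^1(x>c_1t)}\to0\qquad(t\to\infty). \tag{2.3}$$

**Theorem 2.4** (Linear Stability). *Assume (P) or (H). Let $c>n$ and let $\alpha>0$ be small. The spectrum of $A_c$ in the closed right half-plane is $\{0\}$, and the generalized kernel is spanned by $W_c'$ and $\partial_cW_c$. If $\Pi$ is the corresponding spectral projection, then $\|e^{tA_c}(1-\Pi)\|\le Ce^{-t/C}$ for $t\ge0$.*

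## 3. The Conservation Law and the Solitary Waves

In Sections 3 and 4 we regard
$$U=\phi-1,\qquad u=U/\phi,\qquad a=\phi^m,\qquad b=\phi^{-n}$$
as functions of $w$. A dot denotes $d/dw$, so $\dot U=a$, and a prime denotes $d/dx$. Put $N=n+m$. Define $B,F,G,K$, all vanishing at $w=0$, by
$$\dot B=b,\qquad \dot F=aB,\qquad \dot G=bU,\qquad \dot K=1-b.$$

By (2.1), $\phi_t+q_x=0$ and $w_{xt}=1-bq$. Hence
$$\mathfrak n_t+\big(B(q-1)-K\big)_x=0,\qquad \mathfrak n=\tfrac12w_x^2+F(w)\ge0. \tag{3.1}$$
So $\mathcal N=\int\mathfrak n\,dx$ is conserved [Ha, SSW]. In case (H) it is the momentum of [SWR].

On the solitary wave, $q=1+cU$. With $\epsilon=1/c$, $h=W_c'$ and $g=W_c''$, this gives
$$g=bU-\epsilon(1-b),\qquad h^2=2G(1-\epsilon S),\qquad S=K/G. \tag{3.2}$$
The function $\omega=\dot K/\dot G=(\phi^n-1)/U$ increases from $n$ to $\infty$, and so does its average $S$. The height $w_c=W_c(0)$ is determined by $S(w_c)=c$, and $g<0$ at the crest. The wave depends smoothly on $c$ and decays like $e^{-\gamma|x|}$, where $\gamma=\sqrt{1-n/c}$. On $x<0$ we have $h>0$, and we use $w\in(0,w_c)$ as a coordinate.

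For positive $f$ write $\mathsf Df=d\log f/d\log U=U\dot f/(af)$, and set
$$\sigma=\tfrac12\mathsf DG=\frac{bU^2}{2aG}.$$
Then $\mathsf DK=2\sigma\omega/S>2\sigma$, and $\mathsf Dh<\sigma$ by (3.2).

**Lemma 3.1.**

*(a) In cases (P) and (H): $\sigma\le1$, $\ 2\omega/S\ge(n+1)u$, and $\dot S/w$ is nonincreasing. Also $\mathsf D\omega=nu/(1-b)-1$, which is increasing.*

*(b) In case (P): $\ mu\le1-\sigma\le(n+1)u/3$, $\ \mathsf DK\le2-u$, and $\mathsf DS\le\mathsf D\omega$.*

The proof is in Appendix A. A first consequence is the slope condition, which in case (H) is the one left to numerics in [SWR].

**Proposition 3.2.** *In cases (P) and (H), $\frac{d}{dc}\mathcal N[\phi_c]>0$ for all $c>n$.*

**Proof.** We have $\mathcal N[\phi_c]=\int_0^{w_c}(h+2F/h)\,dw$. The first term has derivative $c^{-2}\int_0^{w_c}K/h\,dw>0$. Substituting $w=sw_c$, the second term equals
$$\sqrt{2c}\int_0^1\frac{F}{\sqrt G}(sw_c)\left(\int_s^1\frac{\dot S(tw_c)}{w_c}\,dt\right)^{-1/2}ds.$$
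The inner integral is nonincreasing in $w_c$ by Lemma 3.1(a). Since $F$ is convex in $U$, we have $\mathsf DF\ge1\ge\sigma$, so $F/\sqrt G$ is nondecreasing. Hence the second term is nondecreasing in $c$. ∎

## 4. Spectrum of the Linearized Operator

### 4.1 Reduction to symmetric solutions

On the wave put
$$k_0=\frac{nb(U+\epsilon)}\phi,\qquad V=\dot g=a(b-k_0),\qquad k=b-\frac{d}{dw}\frac ga=k_0+\frac{mg}\phi=\frac{Nb(U+\epsilon)-m\epsilon}{\phi}.$$
The function $g+\epsilon=b(U+\epsilon)$ first increases and then decreases in $w$. So $\{g\ge0\}$ is an initial interval, and $V<0$ where $g\le0$. In case (P), $\{k\ge0\}$ is an initial interval containing $\{g\ge0\}$, and
$$\frac{k\phi}{bU}=N+\epsilon\Big(\frac nU-m\omega\Big)\quad\text{is strictly decreasing.} \tag{4.1}$$

Suppose $A_cv=c\lambda v$. Linearize $\phi_t+q_x=0$ and $w_{xt}=1-bq$, and integrate the first equation from $+\infty$. After reflecting $x\to-x$, we obtain
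$$\psi'=av,\qquad v''+\lambda v'-Vv=\lambda b\psi, \tag{4.2}$$
with $e^{-\alpha x}(\psi,v,v')\in L^2$. We also consider the system with $a$ and $b$ exchanged:
$$\chi'=b\eta,\qquad \eta''+\lambda\eta'-V\eta=\lambda a\chi. \tag{4.3}$$

Through Section 4.3, $\lambda$ is purely imaginary and nonzero. At infinity both systems have characteristic equation $\mu^3+\lambda\mu^2-\gamma^2\mu=\lambda$. It has exactly one imaginary root $i\kappa$, which is simple and satisfies $\lambda=-i\kappa(\kappa^2+\gamma^2)/(1+\kappa^2)$. The other roots are $\mu$ and $-\bar\mu$ with $\operatorname{Re}\mu>0$. Vieta's formulas give
$$(\operatorname{Re}\mu)^2=\gamma^2+\kappa^2\nu(1-\nu/4)>\gamma^2,\qquad \nu=\frac{1-\gamma^2}{1+\kappa^2}.$$
The coefficients converge exponentially. So (4.2) and (4.3) have solutions $Y$ and $Z$, unique up to scalars, that behave like $e^{\mu x}$ as $x\to-\infty$.

Both systems are invariant under the involution $\mathcal R(\psi,v)(x)=(\bar\psi(-x),-\bar v(-x))$. Call a solution *symmetric* if $\mathcal R$ fixes it.

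**Lemma 4.1.** *If $0<\alpha<\gamma$ and $c\lambda$ is an eigenvalue of $A_c$, then a nonzero multiple of $Y$ or of $Z$ is symmetric.*

**Proof.** For solutions of (4.2) and (4.3), the expression
$$[(\psi,v),(\chi,\eta)]=v'\bar\eta-v\bar\eta'+\lambda(v\bar\eta-\psi\bar\chi)$$
is independent of $x$. It is a nondegenerate pairing of the two three-dimensional solution spaces. Applying $\mathcal R$ to both arguments changes it to minus its conjugate.

The eigenfunction must be a multiple of $Y$. Letting $x\to-\infty$ gives $[Y,Z]=0$. Letting $x\to+\infty$ gives $[Y,\mathcal RZ]=0$, because $\alpha<\operatorname{Re}\mu$. Hence $\operatorname{span}\{Y,\mathcal RY\}$ annihilates $\operatorname{span}\{Z,\mathcal RZ\}$, and their dimensions add up to at most three. One of them is therefore a line, and a change of phase makes its generator symmetric. ∎

To exclude both alternatives we work on $x<0$. Define
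$$\theta_0=\epsilon K,\qquad \Theta_0=\theta_0+h^2=2G-\theta_0,\qquad \Gamma_0=\Theta_0-gU/a.$$
Then
$$\dot\theta_0=bU-g,\qquad \dot\Theta_0=bU+g,\qquad \dot\Gamma_0=kU,\qquad \theta_0\le G.$$
Also $\Gamma_0-\theta_0=h^2(1-\mathsf Dh)>0$. We write $f_\pm=\max(\pm f,0)$.

### 4.2 The eigenvalue equation

**Proposition 4.2.** *In case (P), no nonzero multiple of $Y$ is symmetric.*

**Proof.** Write $Y=(\psi,v)$, and put
$$y=v/h,\qquad \Theta=h^2(y+y'/\lambda),\qquad \Gamma=\Theta-g\psi/a.$$
Equation (4.2) gives
$$\dot\psi=ay,\qquad \dot\Theta=b\psi+gy,\qquad \dot\Gamma=k\psi,\qquad \operatorname{Re}\big(\overline{(\Theta-h^2y)}\,\dot y\big)=0. \tag{4.4}$$
Define
$$J=2\operatorname{Re}\bar\Theta y-h^2|y|^2-\frac ba|\psi|^2,\qquad M=2\operatorname{Re}\bar\psi\Gamma+\frac ga|\psi|^2,\qquad I=2\operatorname{Re}\frac{\bar\psi v}{\lambda}+\frac{|\psi|^2}a.$$
From (4.4),
$$\dot J=\frac{Nb}\phi|\psi|^2,\qquad \dot M=aJ+ah^2|y|^2+(2b+k)|\psi|^2,\qquad |\Theta|^2=|\Gamma|^2+\frac gaM. \tag{4.5}$$
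Using $y'=\lambda(\Theta/h^2-y)$, we also find
$$(I/h)'=\frac M{h^2}-\frac m\phi|\psi|^2. \tag{4.6}$$
Since $J\to0$ at $-\infty$, we have $J>0$.

The triple $(\psi,y,\Theta)=(U,1,\Theta_0)$ also satisfies (4.4), and hence (4.5). Its values of $\Gamma,J,M$ are
$$\Gamma_0,\qquad J_0=2G(1-\sigma),\qquad M_0=U(\Gamma_0+\Theta_0).$$
We compare $Y$ with this triple through
$$\rho=|\Gamma|^2/\Gamma_0^2,\qquad d=|\psi|^2/U^2-\rho,\qquad \hat J=J-\rho J_0,\qquad \hat M=M-\rho M_0.$$

**Step 1: $\hat M$, $d$ and $\hat J$ are positive where $k\ge0$.** The inequality $2\operatorname{Re}\bar\psi\Gamma\le U\Gamma_0(d+2\rho)$ and the equation $\dot\Gamma=k\psi$ give, where $k\ge0$,
$$\hat M\le U\Theta_0d,\qquad \dot\rho=\frac{k}{\Gamma_0^2}\Big(\hat M-\frac gaU^2d\Big)\le\frac{\dot\Gamma_0}{\Gamma_0}\,d. \tag{4.7}$$

As $w\to0$, we have $\Gamma/\Gamma_0=(z+o(1))\psi/U$ with $z=2\gamma/(\gamma+\mu)$. Since $\operatorname{Re}\mu>\gamma$, we have $|z|^2<\operatorname{Re}z<1$. As $g>0$ there, $\hat M>0$ for small $w$.

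Consider an initial interval on which $\hat M\ge0$ and $k\ge0$. On it $d\ge0$ by (4.7). By (4.1), $\dot\Gamma_0/\dot J_0$ is strictly decreasing, so $\dot J_0/J_0>\dot\Gamma_0/\Gamma_0$. Therefore
$$\frac{d\hat J}{dw}=\dot J_0d-J_0\dot\rho\ge0,$$
with strict inequality for small $w$. So $\hat J>0$.

Next, $2\operatorname{Re}\bar\Theta y-h^2|y|^2\le|\Theta|^2/\Theta_0+\theta_0|y|^2$, with equality for the comparison triple. Subtracting $\rho$ times that equality, and using (4.5) and (4.7),
$$\theta_0(|y|^2-\rho)\ge\hat J+\frac baU^2d-\frac{g\hat M}{a\Theta_0}\ge\frac Ua\min(\dot G,\dot\theta_0)\,d.$$
Both $\dot G/\theta_0$ and $\dot\theta_0/\theta_0$ are at least $\dot G/G$. Hence $|y|^2-\rho\ge2\sigma d$, and (4.5) yields
$$\dot M-\rho\dot M_0>\Big(k+\frac{2b\Theta_0}G\Big)U^2d. \tag{4.8}$$

At a first zero of $\hat M$, (4.7) and (4.8) would give
$$\frac{d\hat M}{dw}>kU^2d\Big(1+\frac{gM_0}{a\Gamma_0^2}\Big)=kU^2d\,\frac{\Theta_0^2}{\Gamma_0^2}\ge0,$$
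which is impossible. This proves Step 1.

**Step 2: on $(0,w_c)$,**
$$\dot M+\frac{m g_-}{\phi}|\psi|^2>\frac{3\dot G}{2G}M. \tag{4.9}$$

*The region $k\ge0$.* By (4.7) and (4.8), it suffices to show that
$$E:=\frac1{bU^2}\Big(\dot M_0-\frac{3\dot G}{2G}M_0\Big)=\frac{\Theta_0}G\Big(\frac1\sigma-3\Big)+1+\frac kb+\frac{3\sigma g}{bU}$$
is nonnegative. For fixed $w$, $E$ is affine in $\epsilon\in[0,1/S]$, so we check the endpoints with Lemma 3.1.

At $\epsilon=0$,
$$E=(1-\sigma)(2/\sigma-3)+Nu\ge Nu-(1-\sigma)\ge0.$$
At $\epsilon=1/S$, put $\beta=\omega/S-1$. Then $\Theta_0=G$, $g=-\beta bU$, and
$$k/b\ge nu+\frac n{\phi\omega}-mu\beta=1+\mathsf D\omega-mu\beta.$$
Since $\sigma+mu\le1$,
$$E\ge\Big(\frac1\sigma-1-\beta\Big)+(\mathsf D\omega-2\sigma\beta)=\frac{2-\mathsf DK}{2\sigma}+(\mathsf D\omega-\mathsf DS)\ge0.$$

*The region $k<0$.* If this region is nonempty, it is an interval $(w_1,w_c)$ on which $g<0$. For $w\ge w_1$ we have $N\dot G\le m\dot\theta_0$. Since $m/N\le1/(n+1)$,
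$$2(n+1)\sigma\le\frac{\theta_0}G\,\mathsf DK\le\frac{\theta_0}G(2-u).$$
In particular $\sigma\le\theta_0/(3G)\le1/3$. Together with $3(1-\sigma)\le(n+1)u$, the last display gives $6\sigma(1-\sigma)\le u(2-u)\le1$. Thus $\sigma<2/9$, and so
$$(n+1)u\ge1+6\sigma. \tag{4.10}$$

We claim that $|\Theta|^2\le2GJ$ for $w\ge w_1$. First,
$$\Theta_0^2=(2G-\theta_0)^2\le4G^2-3G\theta_0\le2GJ_0.$$
So at $w_1$, Step 1 gives $|\Theta|^2=\rho\Theta_0^2+g\hat M/a\le2G\rho J_0\le2GJ$. For $w>w_1$ we have $g\operatorname{Re}\bar\Theta y\le0$, because $J>0$. Hence
$$\frac{d}{dw}\Big(J-\frac{|\Theta|^2}{2G}\Big)\ge b\Big(\frac N\phi|\psi|^2-\frac{|\psi||\Theta|}G+\frac{U|\Theta|^2}{2G^2}\Big)\ge0,$$
since $2Nu\ge1$ by (4.10). This proves the claim.

Now $M\le2|\psi||\Theta|+|g||\psi|^2/a$, and
$$\frac{|g|U}{aG}=\frac{\theta_0}G\,\mathsf DK-2\sigma\le2-u-2\sigma.$$
Young's inequality and (4.10) give
$$\frac{3\dot G}{2G}M\le\frac{a|\Theta|^2}{2G}+b\Big(9\sigma+\frac{3|g|U}{2aG}\Big)|\psi|^2\le aJ+b(2+nu)|\psi|^2.$$
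The left side of (4.9) equals $aJ+ah^2|y|^2+(2b+k_0)|\psi|^2$, and $k_0>nbu$. Since $\psi$ and $y$ cannot both vanish when $J>0$, (4.9) follows.

**Step 3: a monotone quantity.** Put $I_*=w\sqrt G$ and
$$M_*=h^2(I_*/h)'=h^2\dot I_*-gI_*=G^{3/2}\big(2(1-\epsilon S)+\epsilon w\dot S\big)>0.$$
Then $M_*/I_*\ge g_-$. By Lemma 3.1(a), $\dot M_*/M_*\le3\dot G/(2G)$. Define
$$\mathcal L=\frac1h\Big(\frac{I_*}{M_*}M_+-\frac{M_-}{|g|}-I\Big).$$
By Step 1, $M_-$ vanishes unless $k<0$, in which case $g<0$ and $V<0$. So $\mathcal L$ is well defined and locally Lipschitz on $x<0$.

Where $M>0$, (4.6) and (4.9) give
$$\mathcal L'=\frac{I_*}{M_*}\Big(\dot M-\frac{\dot M_*}{M_*}M\Big)+\frac m\phi|\psi|^2>0.$$
Where $M<0$,
$$\mathcal L'=\frac1{|g|}\Big(\dot M+\frac{m|g|}\phi|\psi|^2\Big)+\frac{VM}{g^2}>0.$$
Almost everywhere on $\{M=0\}$ we have $\mathcal L'=m|\psi|^2/\phi\ge0$. Finally, $\mathcal L=O(|\psi|^2/U)\to0$ as $x\to-\infty$. Hence $\mathcal L(0^-)>0$.

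Suppose $Y$ is symmetric. Then $M$ and $I$ are smooth even functions of $x$, and (4.6) gives $M=|g|I$ at $x=0$. Since $I_*/M_*=1/|g|+O(x^2)$, we get $h\mathcal L=O(x^2)$. Thus $\mathcal L(0^-)=0$, a contradiction. ∎

### 4.3 The adjoint equation

**Proposition 4.3.** *In cases (P) and (H), no nonzero multiple of $Z$ is symmetric.*

**Proof.** Write $Z=(\chi,\eta)$. Now put $y=\eta/h$ and $\theta=h^2y'/\lambda$, so that $\theta'=h(a\chi-\eta')$. Define
$$e=\Theta_0y+\theta-U\chi,\qquad f=y-\frac e{\Gamma_0},\qquad \Sigma=\frac{\lambda\theta}U,\qquad R=\frac{ah\Gamma_0}{U^2}.$$
Differentiation gives $e'=\theta_0y'$ and $\Sigma'=\lambda(Rf-\Sigma)$. Set
$$\mathcal V=2\operatorname{Re}\bar f\Sigma-|\Sigma|^2/R=R|f|^2-|\Sigma'/\lambda|^2/R.$$
As $\lambda$ is imaginary, $\mathcal V'=2\operatorname{Re}\bar f'\Sigma+R'|\Sigma|^2/R^2$. Substitute $\Sigma=h^2y'/U$ and $f'=(1-\theta_0/\Gamma_0)y'+\Gamma_0'e/\Gamma_0^2$. The result is
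$$\mathcal V'=\mathsf p|e'|^2+2\mathsf q\operatorname{Re}\bar ee',\qquad \mathsf p=\frac{h^2(h^2\ell-g)}{a\Gamma_0\theta_0^2},\qquad \mathsf q=\frac{h^3k}{\theta_0\Gamma_0^2},$$
where
$$\ell=\frac d{dw}\log(a\Gamma_0)=\frac{ma\Theta_0/\phi+k_0U}{\Gamma_0}.$$

Let $k_*=\max(k,k_0)$, and define the continuous function
$$\mathsf q_*=\mathsf q\ \ \text{ if } g\ge0,\qquad\quad \mathsf q_*=h\mathcal Z,\quad \mathcal Z=\frac{g^2}{a\Gamma_0\theta_0^2}+\frac{h^2k_*}{\theta_0\Gamma_0^2}\ \ \text{ if } g\le0.$$
We show that $\mathcal V_*=\mathcal V-\mathsf q_*|e|^2$ is nondecreasing.

**Step 1: the region $g\ge0$.** We claim that
$$\mathsf Dk\le\sigma,\qquad \mathsf D\Gamma_0\ge\sigma,\qquad \mathsf D(a\Gamma_0)\ge\sigma. \tag{4.11}$$

In case (P), (4.1) gives $\mathsf Dk\le1-(n+1)u\le\sigma$. Also $k_0\le k\le Nk_0/n$, and $k_0/b$ is increasing. Hence
$$\Gamma_0=\int\frac kb\,dG\le\frac{Nk_0G}{nb},\qquad\text{so}\qquad \mathsf D\Gamma_0\ge\frac{2n\sigma}N\ge\sigma.$$
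The third inequality follows because $m\ge0$.

In case (H), $\sigma=1$, $k=n\epsilon/\phi$, and
$$a\Gamma_0/U=n\epsilon\int_0^u(1-s/u)(1-s)^{n-1}ds$$
is increasing. This gives (4.11), and shows that $\ell>0$ for all $w$.

Since $\mathsf Dh<\sigma$ and $\mathsf DK>2\sigma$, (4.11) implies $\mathsf p>0$ and $\mathsf q'<0$. Thus $\mathcal V_*'=\mathsf p|e'|^2-\mathsf q'|e|^2\ge0$. This does not vanish identically: otherwise $y$ would be constant, and $y\to0$ at $-\infty$.

**Step 2: the region $g<0$.** Here $k_*=k_0$ in case (P) and $k_*=k$ in case (H). In both cases
$$k_*-k=\frac{m_+|g|}\phi,\qquad \ell\ge\frac{m_+a\Theta_0}{\phi\Gamma_0}.$$
It follows that $0\le\mathsf q_*-\mathsf q\le\mathsf p|g|/h$. Completing the square,
$$\mathcal V_*'\ge-\Big(\mathsf q_*'+(\mathsf q_*-\mathsf q)\frac{|g|}h\Big)|e|^2=\frac{h^2|g|}{\theta_0^2\Gamma_0^2}\,\Delta\,|e|^2.$$
Differentiating $\mathcal Z$ gives
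$$\Delta=(k+2k_*)\theta_0+\frac{|g|\Gamma_0\ell}a+h^2k_*\frac p\xi-2\Gamma_0T,$$
where
$$\xi=\frac{|g|U}{a\theta_0},\qquad p=\mathsf DK+2\mathsf D\Gamma_0-\mathsf Dk_*,\qquad T=\frac{|V|}a-\frac{|g|}U\,\mathsf DK.$$
Since $|g|\Gamma_0\ell/a\ge(k_*-k)(\theta_0+h^2)$, we have $\Delta\ge0$ once we prove
$$2\Gamma_0T\le k_*(3\theta_0+2h^2),\qquad\quad k_*\frac p\xi+k_*-k\ge2k_*. \tag{4.12}$$

*First inequality.* Put $j=|g|U/a$, so that $\Gamma_0=\Theta_0+j$. We have $|V|/a=k_0-b\le\min\big(k_*,(n-1)ub\big)$. By Lemma 3.1(a),
$$\frac{|g|}U\,\mathsf DK=\frac{bj\omega}{GS}\ge\frac j{2G}\,\frac{|V|}a.$$
So $T\le k_*(1-j/2G)_+$. Moreover, since $\Theta_0\le2G$,
$$(\Theta_0+j)(2G-j)\le(G+\Theta_0/2)^2\le G(2G+\Theta_0)=G(3\theta_0+2h^2).$$
This proves the first inequality.

*Second inequality.* Note that $\xi=\mathsf DK-2\sigma G/\theta_0\le\mathsf DK-2\sigma$.

In case (H), $\dot\Gamma_0/\dot K=\epsilon(1+\mathsf D\omega)$ is increasing. So $\mathsf D\Gamma_0\ge\mathsf DK$ and $p\ge3\xi$, which suffices.

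In case (P), $-\mathsf Dk_0\ge(n+1)u-1\ge2-3\sigma$ and $\xi\le2-2\sigma$. Hence $\mathsf DK-\mathsf Dk_0\ge2\xi$. It remains to see that
$$2k_0\frac{\mathsf D\Gamma_0}\xi+k_0-k\ge0,\qquad\text{where}\qquad \frac{\mathsf D\Gamma_0}\xi=\frac{kU\theta_0}{|g|\Gamma_0}.$$
This is clear if $k\ge0$. If $k<0$, then $k_0+|k|=m|g|/\phi\le|g|/U$ and $\theta_0\le\Gamma_0$, so it follows from $2k_0|k|\le(k_0+|k|)^2$. This proves (4.12).

**Step 3: boundary values.** As $x\to-\infty$, we have $e=O(U^2|y|)$ and $\mathcal V_*=O(U|y|^2)\to0$. Hence $\mathcal V_*(0^-)>0$.

Near $x=0$, the function
$$h\mathcal V_*=\frac{a\Gamma_0}{U^2}|hf|^2-\frac{U^2}{a\Gamma_0}|\Sigma'/\lambda|^2-\mathcal Z|he|^2$$
is smooth. At $x=0$ we have $he=\theta_0\eta$, $hf=-gU\eta/(a\Gamma_0)$ and $\Sigma'=0$, so it vanishes there. If $Z$ is symmetric, it is also even, and hence $O(x^2)$. Then $\mathcal V_*(0^-)=0$, a contradiction. ∎

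In case (H), $a=b$, so (4.2) and (4.3) coincide. Lemma 4.1 and Propositions 4.2 and 4.3 therefore show that, in both cases and for every $c>n$, the operator $A_c$ has no nonzero imaginary eigenvalue.

### 4.4 Proof of Theorem 2.4

For a weight $\zeta>0$ write $\|v\|_\zeta^2=\int\zeta^2(|v|^2+|v_x|^2)$. Let $\mathcal B$ be a convex set of the form $\{\|w\|_{H^1}\le\text{const},\ \phi\ge1/2\}$. There is $\alpha_0>0$ such that, for $w\in\mathcal B$ and weights with logarithmic derivatives bounded by $\alpha_0$,
$$\|D\mathcal F(w)v\|_\zeta\le C\|\zeta v\|_{L^2},\qquad \|D^2\mathcal F(w)[v_1,v_2]\|_{\zeta_1\zeta_2}\le C\|v_1\|_{\zeta_1}\|v_2\|_{\zeta_2}. \tag{4.13}$$

To see this, differentiate (2.1) once or twice in $w$. The derivative $p$ of $P$ solves an equation $ap-(\phi^np_x)_x=f_0+\partial_xf_1$. Testing with $\zeta^2p$, after truncating $\zeta$, gives $\|p\|_\zeta\le C(\|\zeta f_0\|_{L^2}+\|\zeta f_1\|_{L^2})$. For the first derivative, the $f_i$ are bounded multiples of $v$. For the second, they are sums of bounded multiples of products of one $v_i$ with the other, with its image under $D\mathcal F$, or with the $x$-derivative of that image. These products are estimated using $\|\zeta v\|_\infty\le C\|v\|_\zeta$.

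Fix a compact interval of speeds that contains $c$ and meets $(n,c_\star]$. Take $\alpha$ small, with $2\alpha<\min(\gamma,\alpha_0)$ throughout this interval. The operator
$$c\,\partial_x+D\mathcal F(0)=c\,\partial_x-n(1-\partial_x^2)^{-1}\partial_x$$
generates a semigroup on $H^1_\alpha$ with growth bound $-\alpha\big(c-n/(1-\alpha^2)\big)<0$. The difference $D\mathcal F(W_c)-D\mathcal F(0)$ is compact, by (4.13), Rellich's theorem and the decay of $W_c$.

Hence $e^{tA_c}$ is quasi-compact [EN, Ch. V]. This means that the spectrum in the closed right half-plane consists of finitely many eigenvalues of finite multiplicity, and that the semigroup decays exponentially on the complementary invariant subspace.

For $\lambda=0$, (4.2) reads $v''=Vv$, so the kernel of $A_c$ is spanned by $W_c'$. Differentiating $\mathcal F(W_c)+cW_c'=0$ in $c$ gives $A_c\partial_cW_c=-W_c'$. Let $\varrho_c=aB-g$ be the gradient of $\mathcal N$ at $W_c$. Linearizing the conservation of $\mathcal N$ gives
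$$\langle\varrho_c,A_cv\rangle=0. \tag{4.14}$$
By Proposition 3.2, $\langle\varrho_c,\partial_cW_c\rangle>0$. So the Jordan chain stops, and $0$ has algebraic multiplicity exactly two for every $c$.

Finally, $A_c/c=\partial_x+D\mathcal F(W_c)/c$ is a norm-continuous family of bounded perturbations of $\partial_x$. For each $c$, its resolvent is bounded on the closed right half-plane outside small discs around the eigenvalues. The only imaginary eigenvalue is $0$, and its multiplicity is constant. So the total multiplicity of the eigenvalues with positive real part is locally constant in $c$. By Theorem 2.2 it is zero. ∎

## 5. Orbital Stability and Global Existence

In this section a dot denotes $d/dt$. We write $\|\cdot\|_\alpha$ and $\|\cdot\|_{\rm loc}$ for the norms with weights $e^{\alpha x}$ and $e^{-\alpha|x|}$. Fix $\mathcal B$ containing a neighborhood of $0$ and of $W_{c_0}$, and fix $c_2\in(n,c_1)$. On $\mathcal B$, the density $\mathfrak n$ is comparable to $w^2+w_x^2$.

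### 5.1 Monotonicity of the local momentum

**Lemma 5.1.** *Let $\Psi(x)=(1+e^{-\kappa x})^{-1}$ with $\kappa\in(0,2\alpha]$ small. There are $C,\delta_1>0$ such that every solution in $\mathcal B$, and every $C^1$ curve $X(t)$ with $\dot X\ge c_2$, satisfy*
$$\frac d{dt}\int\Psi(x-X)\,\mathfrak n\le-\frac1C\int\Psi'(x-X)\,\mathfrak n+C\int_{\{|w|>\delta_1\}}\Psi'(x-X).$$

**Proof.** The function $\tilde q=q-1$ solves $b\tilde q-(\tilde q_x/a)_x=1-b$. Multiply by $\Psi'\tilde q$ and use $|\Psi''|\le\kappa\Psi'$. With $\tilde b=b-\kappa^2/(4a)>0$, this gives
$$\int\Psi'\tilde b\,\tilde q^2\le\int\Psi'(1-b)^2/\tilde b.$$
Hence the flux in (3.1) satisfies
$$\int\Psi'(B\tilde q-K)\le\int\Psi'\Big(\frac{(1-b)^2+n^2B^2}{2n\tilde b}-K\Big).$$
The last bracket is a bounded function of $w$, equal to $\big(\frac n2+O(\kappa^2)\big)w^2+O(w^3)$. Since $\mathfrak n\ge\frac12w^2+O(w^3)$ and $\dot X\ge c_2>n$, the lemma follows from (3.1). ∎

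### 5.2 Proof of Theorem 2.3

The change of variables $\phi\leftrightarrow w$ is locally Lipschitz in $H^1$, also on half-lines, so we work with $w$.

**Decomposition.** Let $\tilde w$ be the solution with data $w(0)-W_{c_0}$. By conservation of $\mathcal N$ it is global, and $\|\tilde w(t)\|_{H^1}\le C\delta$. The difference $w-\tilde w$ starts at $W_{c_0}$. It solves a linear equation whose coefficient $\int_0^1D\mathcal F(\tilde w+s(w-\tilde w))\,ds$ is bounded on $H^1\cap H^1_\alpha$, by (4.13). So it is $C^1$ in time with values in that space.

Write
$$w(t,\cdot+x_0(t))=W_{c(t)}+v,\qquad v=v_1+v_2,\qquad v_1=\tilde w(t,\cdot+x_0(t)),\qquad \Pi v_2=0,$$
where $\Pi$ is the projection for $A_{c_0}$. The operator $\Pi\partial_x$ is bounded, because $\Pi A_{c_0}$ is. The implicit function theorem therefore gives $C^1$ functions $c$ and $x_0$, with $c(0)=c_0$, $x_0(0)=0$ and $v_2(0)=0$. They exist on any interval $[0,T]$ on which
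$$|c-c_0|+\|v_1\|_{H^1}+\|v_2\|_{H^1}+\|v_2\|_\alpha\le\delta_2, \tag{5.1}$$
where $\delta_2$ is a small constant. We show that the left side of (5.1) is in fact at most $C\delta$, with $C$ independent of $T$.

**The localized part.** We have
$$\partial_tv_2=\dot x_0\,\partial_xv_2+D\mathcal F(W_{c_0})v_2+(\dot x_0-c)W_c'-\dot c\,\partial_cW_c+\mathcal E,$$
where
$$\mathcal E=\big[\mathcal F(W_c+v_1)-\mathcal F(W_c)-\mathcal F(v_1)\big]+\big[\mathcal F(W_c+v)-\mathcal F(W_c+v_1)-D\mathcal F(W_{c_0})v_2\big].$$
The first bracket is an average of $D^2\mathcal F[W_c,v_1]$. We estimate it by (4.13) with $\zeta_1=e^{\alpha x+\alpha|x|}$ and $\zeta_2=e^{-\alpha|x|}$. For the second bracket we take $\zeta_1=1$ and $\zeta_2=e^{\alpha x}$. Applying $\Pi$ to the equation then gives
$$\|\mathcal E\|_\alpha+|\dot c|+|\dot x_0-c|\le C\big(\|v_1\|_{\rm loc}+\delta_2\|v_2\|_\alpha\big). \tag{5.2}$$
In particular $\dot x_0>c_1$. Lemma 5.1, applied to $\tilde w$ with $X=x_0$, gives $\int_0^T\|v_1\|_{\rm loc}^2\,dt\le C\delta^2$.

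In the new time $s=x_0(t)/c_0$, as in [MW], the equation becomes $\partial_sv_2=A_{c_0}v_2+\mathcal G$, and $\|\mathcal G\|_\alpha$ obeys the bound in (5.2). By Theorem 2.4,
$$\|v_2(s)\|_\alpha\le C\int_0^se^{-(s-s')/C}\big(\|v_1\|_{\rm loc}+\delta_2\|v_2\|_\alpha\big)\,ds'. \tag{5.3}$$
For small $\delta_2$, Young's inequality gives
$$\sup_{[0,T]}\|v_2\|_\alpha^2+\int_0^T\|v_2\|_\alpha^2\,dt\le C\delta^2.$$

**The speed and the $H^1$ norm.** Put $\mathcal Q=\mathcal N(W_c)+\langle\varrho_c,v\rangle$. By (4.14) and $\langle\varrho_c,W_c'\rangle=0$,
$$\dot{\mathcal Q}=\dot c\,\langle\partial_c\varrho_c,v\rangle-(\dot x_0-c)\langle\varrho_c',v\rangle+\big\langle\varrho_c,\ \mathcal F(W_c+v)-\mathcal F(W_c)-D\mathcal F(W_c)v\big\rangle.$$
By (4.13) and (5.2), $|\dot{\mathcal Q}|\le C(\|v_1\|_{\rm loc}^2+\|v_2\|_\alpha^2)$. So $\int_0^T|\dot{\mathcal Q}|\,dt\le C\delta^2$, and Proposition 3.2 gives $|c-c_0|\le C\delta$.

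Since $\mathcal N(w)$ is constant and $\mathcal N(w)-\mathcal Q(0)=O(\delta^2)$, Taylor's formula gives
$$\tfrac14\|v\|_{H^1}^2-C\|v\|_{\rm loc}^2\le\mathcal N(w)-\mathcal Q(t)\le C\delta^2.$$
Thus $\|v\|_{H^1}\le C\delta$. For small $\delta$ this improves (5.1). By continuity and Theorem 2.1, the solution and its decomposition are global, and the first term in (2.2) is at most $C\delta$.

**Convergence.** Apply Lemma 5.1 to $\tilde w$ with $X=L+c_2t$, and let $L\to\infty$. This shows that $\tilde w(t)\to0$ in $H^1(x>c_1t)$. The right side of (5.3) is a convolution of two $L^2$ functions, so $\|v_2\|_\alpha\to0$. Hence $v\to0$ in $H^1(-L,\infty)$ for every $L$. Since $\mathcal Q$ converges, $c(t)$ has a limit $c_+$ with $|c_+-c_0|\le C\delta$, and $\dot x_0\to c_+$ by (5.2).

It remains to treat the region $c_1t<x<x_0(t)-L$. Apply Lemma 5.1 to $w$ for $t\ge t_1$, with $X=x_0(t_1)-L'+c_2(t-t_1)$. The set $\{|w|>\delta_1\}$ stays within a fixed distance of $x_0(t)$. So $\int\Psi(x-X)\,\mathfrak n$ increases by at most $Ce^{-\kappa L'}$ after time $t_1$. Its value at $t_1$ is at most $\mathcal N(W_{c_+})+o(1)$ as $t_1\to\infty$. Letting $t$, then $t_1$, then $L'$ tend to infinity,
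$$\limsup_{t\to\infty}\int_{x>c_1t}\mathfrak n\le\mathcal N(W_{c_+}).$$
The part of this integral over $x>x_0(t)-L$ converges to $\int_{-L}^\infty\mathfrak n(W_{c_+})$. The remaining part is therefore asymptotically at most $\int_{-\infty}^{-L}\mathfrak n(W_{c_+})$, which is arbitrarily small for large $L$. This proves (2.3). ∎

## 6. Remarks and Open Questions

In case (H), Theorem 2.3 makes the theorem of [SWR] unconditional, and it removes the exceptional speeds and the weight from the stability statement in [SW]. In case (P), it gives stability and global existence near solitary waves of any amplitude, including those of McKenzie's equation and the conduit equation. The symmetry $(x,t)\to(-x,-t)$ gives the corresponding statements for negative times.

Our constants are not uniform as $c\to n$ or $c\to\infty$. We have not treated exponents outside (P) and (H), such as $-n<m<0$. Lemma 4.1 uses only reversibility and the pairing, so it may be of use there. The stability of the compactons of [SWR] is also not addressed.

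## Appendix A. Proof of Lemma 3.1

Put $r=1-u=1/\phi$. Then $dG=ur^{N-3}du$, and
$$\frac1\sigma=\int_0^12(1-s)(1-su)^{-N}ds,\qquad 1-\sigma=\frac N{2G}\int u\,dG.$$
By the first formula, $\sigma\le1$ and $\sigma$ is nonincreasing in $u$ and in $N$. By the second, $1-\sigma\le Nu/3$ for $N\ge3$, and the reverse inequality holds for $0\le N\le3$. In case (P), $3m\le N\le n+1$, and the two bounds on $1-\sigma$ follow by monotonicity in $N$.

The function $S$ is the mean of $\omega$ with respect to $U\phi^{-N}dU$. It is therefore at most its value for $N=0$:
$$S\le\frac2{U^2}\int(\phi^n-1)\,dU\le\frac{2(1-b)\phi^{n+1}}{(n+1)U^2}=\frac{2\omega}{(n+1)u}.$$
The formula for $\mathsf D\omega$ is a direct computation. It is increasing because $1-b=1-(1-u)^n$ is concave in $u$.

In case (P), the ratio of $dK/dU=(1-\phi^{-n})\phi^{-m}$ to $d(U^2/\phi)/dU=1-\phi^{-2}$ is nonincreasing. Hence $\mathsf DK\le\mathsf D(U^2/\phi)=2-u$.

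Next, $\beta=\omega/S-1$ vanishes at $U=0$ and satisfies $\mathsf D(1+\beta)=\mathsf D\omega-2\sigma\beta$. Since $\mathsf D\omega/\sigma$ is positive and increasing, $\beta$ cannot exceed $\mathsf D\omega/(2\sigma)$. That is, $\mathsf DS=2\sigma\beta\le\mathsf D\omega$.

**Monotonicity of $\dot S/w$ in case (H).** Here $S=\int_0^12s\,\omega(sU)\,ds$ and $\omega(U)=n\int_0^1(1+sU)^{n-1}ds$. So $\dot S$ is a positive mixture of the functions $\phi^{-n}(1+sU)^{n-2}$, $0\le s\le1$, each of which is decreasing.

**Monotonicity of $\dot S/w$ in case (P).** Put
$$\tau=\mathsf Dw,\qquad z=(n-2)u,\qquad \pi=(1-b)\,\mathsf D\omega=nu-1+r^n,\qquad X=4\sigma+\tau+nu-1.$$
We need three bounds.

(i) *$r^{m/2}\le\tau\le1-mu/2$. Consequently $\tau-r\ge u\tau/2$ and $X\ge z$.*

The lower bound is Jensen's inequality applied to $1/\tau=\int_0^1(1-su)^{-m}ds$, comparing with the exponent $2$. For the upper bound, $1-\tau=\frac mw\int u\,dw$, and $dw=r^{m-2}du$ has increasing density. Finally, $r/\tau\le\sqrt r\le1-u/2$.

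(ii) *$(3+z)\sigma\le3\tau^2$.*

When $n=2$ we have $N\le3$, so $G\ge u^2/2$ and $1/\sigma\ge r^{-m}$. For $n>2$, apply Chebyshev's integral inequality to the formula for $1/\sigma$, splitting off the factor $(1-su)^{-(n-2)}\ge1+sz$. This gives $1/\sigma\ge r^{-m}(1+z/3)$. Now use (i).

(iii) *$\mathsf D\pi\le2r-rz/(3+z)$.*

Here $\pi$ is a function of $u$, with $\pi_{uu}$ nonincreasing and $-\pi_{uuu}\ge(n-2)\pi_{uu}$. Hence
$$2\pi-u\pi_u\ge(n-2)\int_0^u(u-s)\,s\,\pi_{uu}(s)\,ds\ge\frac z3(u\pi_u-\pi).$$
Since $\mathsf D\pi=ru\pi_u/\pi$, (iii) follows.

Now write
$$\frac{\dot S}w=\frac1\Upsilon\int G\,d\omega,\qquad \Upsilon=\frac{wG^2}{\dot G},\qquad \mathsf D\Upsilon=X>0.$$
By the monotone form of l'Hôpital's rule, it suffices to show that $d\Upsilon/(G\,d\omega)=wGX/\pi$ is nondecreasing. Using
$$\mathsf D\sigma=2-Nu-2\sigma,\qquad \mathsf D\tau=1-mu-\tau,\qquad \mathsf Du=r,$$
we find
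$$\Xi:=X\,\mathsf D\Big(\frac{wGX}\pi\Big)=\sigma(6\tau+6-2nu-4mu)+(n-m)u\tau+nur-X\,\mathsf D\pi.$$
Insert (iii) and $2(1-\tau)\ge mu$, and use $m\le1$. This gives
$$\Xi\ge\sigma(6\tau-2-2z)+(z+u)(\tau-r)+\frac{rz^2}{3+z}.$$
By (i), and since $\tau\ge1-u$,
$$(3+z)\,\Xi\ge(3+z)\sigma\big(4\tau-2(z+u)\big)+\tau\Big(z^2+\frac32u(z+u)\Big).$$
If the first term on the right is nonnegative, we are done. Otherwise (ii) gives
$$(3+z)\,\Xi\ge\tau\Big(12\tau^2-6\tau(z+u)+z^2+\frac32u(z+u)\Big)\ge\frac\tau4(z^2+3u^2)>0.\qquad∎$$
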